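\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Num}{\mathsf{num}_G}
\newcommand{\He}{\mathsf{He}}
\newcommand{\fl}{\mathsf{flat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
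\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Gaussian Approximation of Masked Wishart Matrices:\\ Sharp Rates and Critical Windows for Every Mask}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brennan, Bresler and Huang asked when the entries of a Wishart matrix with $d$ degrees of freedom, observed on the edges of a graph $G$, are close in total variation to independent Gaussians. They answered this question for a large class of graphs, under additional hypotheses on subgraph counts. We answer it for all graphs. If $A$ is the adjacency matrix of $G$, then the total variation distance is within absolute constant factors of
\[
\min\Big\{1,\ \sqrt{\Tr(A^3)/d+\Tr(A^4)/d^2}\Big\},
\]
and it tends to $1$ whenever the quantity under the square root diverges. We also find the limit of the distance in the critical window for arbitrary masks. It is the distance between two shifted Gaussians when all degrees are $o(d)$, and vertices of degree comparable to $d$ contribute explicit changes of covariance. The proofs bound the relative Fisher information by expanding it along walks in $G$ and applying a dimension-free integration by parts.
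\end{abstract}

\tableofcontents

\section{Introduction}

A few coordinates of a uniform point on a high-dimensional sphere are nearly independent Gaussians, and Diaconis and Freedman \cite{DF87} found the order of the error in total variation. A matrix version of this phenomenon concerns the Gram matrix of $n$ independent standard Gaussian vectors in $\bR^d$. After centering and scaling, this Wishart matrix approaches the Gaussian Orthogonal Ensemble (GOE) in total variation when $d\gg n^3$, and is asymptotically singular to it when $d\ll n^3$ \cite{JL15,BDER16}.

Brennan, Bresler and Huang \cite{BBH21} studied what happens when only the entries indexed by the edges of a graph $G$, the \emph{mask}, are observed. They identified two obstructions to Gaussian behavior: $d$ may be small compared with the number of triangles, or $d^2$ may be small compared with the number of $4$-cycles, $2$-paths and edges. Their convergence theorem needs a third condition, involving stars with eight leaves and powers of $\log n$, which they note is not sharp in general. Their divergence theorems for the two obstructions also need regularity hypotheses.

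We show that these two obstructions are the only ones. A single weighted subgraph count $\lambda(G,d)$ determines the total variation distance up to absolute constants, for every $G$ and every $d$. The distance tends to $0$ exactly when $\lambda\to0$, and it tends to $1$ when $\lambda\to\infty$. When $d\to\infty$ and $\lambda$ stays bounded, we compute its limit. This limit depends only on $\lambda$ unless $G$ has vertices of degree comparable to $d$, and we describe the effect of such vertices exactly.

\paragraph{Organization.}
Section~\ref{sec:results} states the convergence and divergence theorems, and Section~\ref{sec:window} states the result on the critical window. Section~\ref{sec:overview} collects our tools and outlines the arguments. The upper bounds are proved in Section~\ref{sec:upper}, the limit theorem in Section~\ref{sec:windowproof}, and the lower bounds in Section~\ref{sec:lower}.

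\subsection{Related Work}

The closest work is \cite{BBH21}. The model, the relevant subgraphs, and the Hermite statistics of degrees three and four that we use all come from that paper. Its proof for general masks builds on the entropy chain rule approach of Bubeck and Ganguly \cite{BG18}, and it has a separate second moment argument for bipartite masks. We know of no later improvement for general masks.

For the full Wishart matrix, R\'acz and Richey \cite{RR19} computed the limiting distance when $d\asymp n^3$, and Meyer \cite{Mey26} recorded the non-asymptotic bound $O(\sqrt{n^3/d})$. Mao and Wee \cite{MW26} recently found the critical limits for dense random geometric graphs and for rank statistics. These results start from explicit matrix densities, which are not available for a general mask. Li and Woodruff \cite{LW21} studied products of Gaussian matrices, which include the case of complete bipartite masks. G\"obel, Pappik and Schiller \cite{GPS26} found thresholds, up to logarithmic factors, for bipartite geometric graphs with random masks. See \cite{DMSWX26} for recent progress on sparse geometric graphs.

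Our method draws on normal approximation in Gaussian space. Integration by parts with the inverse Malliavin matrix is classical \cite{Nua06}, and Malliavin calculus was used to bound entropy and Fisher information in fixed dimension in \cite{NPS14,NN16}. For a single variable in a fixed Wiener chaos, repeated integration by parts shows that the third and fourth cumulants give the optimal rate \cite{BBNP12,NP15}. Theorem~\ref{thm:main} is a statement of this kind for a vector whose dimension may be as large as $d^2$. Lemma~\ref{lem:powers} is a variant of the contraction criterion of Nualart and Peccati \cite{NuP05}.

\subsection{Notation}

Throughout, $G$ is a simple graph on $[n]$ with edge set $E$ and adjacency matrix $A$. We write $N(v)$ for the neighborhood of $v$ and $\deg(i,j)=(A^2)_{ij}$, so that $\deg(i,i)=\deg(i)$. In asymptotic statements $G$ and $d$ depend on $n$, and $f\ll g$ means $f/g\to0$. The Euclidean norm of a vector or tensor is $|\cdot|$, and $\|Y\|_r=(\E|Y|^r)^{1/r}$.

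For $\theta\in\bR^E$, let $\hat\theta$ be the symmetric $n\times n$ matrix with entries $\theta_{uv}$ on edges and zeros elsewhere. Similarly, $\partial_{uv}$ is the partial derivative on $\bR^E$ if $uv\in E$ and is zero otherwise, and $\hat\partial$ is the matrix $(\partial_{uv})$. Walks may repeat vertices and edges. For a walk $\omega=(v_0,\dots,v_k)$, put $\theta_\omega=\prod_t\theta_{v_{t-1}v_t}$. The class $\cC$ consists of smooth functions that are bounded together with all their derivatives. The letter $Z$ denotes a standard Gaussian vector independent of everything else. Constants $C$ may change from line to line.

\section{Convergence and Divergence in Total Variation}\label{sec:results}

\begin{definition}[Masked Wishart and GOE]
Let $X\in\bR^{d\times n}$ have independent standard Gaussian entries and columns $X_1,\dots,X_n$. Define $W\in\bR^E$ by $W_{ij}=d^{-1/2}\la X_i,X_j\ra$. Let $\mu$ be the law of $W$, let $\nu$ be the standard Gaussian measure on $\bR^E$, and put $\TV(G,d)=\TV(\mu,\nu)$.
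\end{definition}

These are the laws $W(G,d)$ and $M(G)$ of \cite{BBH21}. As there, diagonal entries are not observed.

\subsection{Subgraph Counts}

Let $C_k$ and $P_k$ be the cycle and the path with $k$ edges. Let $\Num(\cdot)$ count copies in $G$, not necessarily induced, and let $\Num$ of a list be the sum of the counts. Our results are in terms of
\[
\lambda=\lambda(G,d)=\frac{\Num(C_3)}{d}+\frac{\Num(C_4)+\Num(P_2)+\frac32\Num(P_1)}{d^2}.
\]
Counting closed walks gives $\Tr A^3=6\,\Num(C_3)$ and $\Tr A^4=8\,\Num(C_4)+4\,\Num(P_2)+2\,\Num(P_1)$. Therefore
\begin{equation}\label{eq:traces}
\lambda\le\frac{\Tr A^3}{d}+\frac{\Tr A^4}{d^2}\le8\lambda,
\qquad
\max\Big\{\|A\|_{\op}^4,\ \sum_v\deg(v)^2,\ 2|E|\Big\}\le\Tr A^4 .
\end{equation}

\subsection{Results for General Masks}

The main theorem of \cite{BBH21} states that $\TV(G,d)\to0$ if $\lambda\to0$ and, in addition,
\begin{equation}\label{eq:extra}
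d^4\gg\Num(K_{1,8})+\Num(K_{1,4},P_1)\log^8n .
\end{equation}
Our main result removes \eqref{eq:extra} and gives the exact order of the distance.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every graph $G$ and every $d\ge1$,
\[
c\min\{1,\sqrt\lambda\}\le\TV(G,d)\le C\min\{1,\sqrt\lambda\}.
\]
In particular, $\TV(G,d)\to0$ if and only if $d\gg\Num(C_3)$ and $d^2\gg\Num(C_4,P_2,P_1)$.
\end{theorem}

The gain can be polynomial. Replace each vertex of a $5$-cycle by $m$ independent vertices. The resulting graph is triangle-free and not bipartite. Condition \eqref{eq:extra} asks for $d\gg m^{9/4}$, whereas the threshold is $d\asymp m^2$. For bipartite masks, Theorem~\ref{thm:main} shows that the first of the four hypotheses of the bipartite theorem in \cite{BBH21} suffices.

The upper bound holds for stronger distances. Let $I(\mu\|\nu)=\E_\mu|\nabla\log\frac{d\mu}{d\nu}|^2$ be the relative Fisher information.

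\begin{theorem}\label{thm:fisher}
For every $\Lambda\ge1$ there are $d_0,C$, depending only on $\Lambda$, such that if $d\ge d_0$ and $\Tr A^4\le\Lambda d^2$, then $2\,\KL(\mu\|\nu)\le I(\mu\|\nu)\le C\lambda$.
\end{theorem}

The divergence criterion also needs no regularity hypothesis.

\begin{theorem}\label{thm:diverge}
If $\lambda\to\infty$, then $\TV(G,d)\to1$. The converse holds if $d\to\infty$.
\end{theorem}

The converse needs some condition on $d$. For $G=C_4$ and $d=1$ we have $W_{12}W_{34}=W_{23}W_{41}$, so the distance equals $1$.

\section{Limiting Total Variation in the Critical Window}\label{sec:window}

We now let $d\to\infty$ with $\lambda$ bounded. Label the vertices in order of nonincreasing degree, appending isolated vertices if necessary. Suppose that for all fixed $i\le j$,
\begin{equation}\label{eq:limits}
\lambda\to\lambda_\infty<\infty,\qquad \deg(i,j)/d\to a_{ij},\qquad A_{ij}\to\eps_{ij}\in\{0,1\}.
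\end{equation}
By \eqref{eq:traces} and a diagonal argument, every sequence with bounded $\lambda$ has a subsequence of this form.

\begin{definition}[Limit experiment]\label{def:limit}
Let $g_0$, $g_{ij}$ and $\zeta_{ij}$ be independent standard Gaussians. For $\sigma\ge0$ and $m\in\{0,1,\dots,\infty\}$, let $\tau(\sigma,m)$ be the total variation distance between the law of
\[
\Big(g_0+\sigma,\quad (g_{ij}+\sqrt{a_{ij}}\,\zeta_{ij})_{i\le j\le m},\quad(\zeta_{ij})_{i<j\le m,\ \eps_{ij}=1}\Big)
\]
and the law of independent standard Gaussians indexed by the same set.
\end{definition}

Here $\zeta_{ij}$ stands for the normalized inner product of $X_i$ and $X_j$. It is observed directly if $ij$ is an edge, and it is observed with noise through the common neighbors of $i$ and $j$.

\begin{theorem}\label{thm:window}
Suppose that $d\to\infty$ and \eqref{eq:limits} holds. Then
\[
\sigma^2:=\lambda_\infty-\sum_{i\le j}\Big(\eps_{ij}a_{ij}+\frac12a_{ij}^2\Big)\ge0
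\qquad\text{and}\qquad
\TV(G,d)\to\tau(\sigma,\infty).
\]
\end{theorem}

When all $a_{ij}$ vanish we obtain the following, with $\Phi$ the standard normal distribution function.

\begin{corollary}
If $d\to\infty$, $\lambda\to\lambda_\infty$ and $\max_v\deg(v)\ll d$, then $\TV(G,d)\to2\Phi(\frac12\sqrt{\lambda_\infty})-1$.
\end{corollary}

For $K_n$ with $d/n^3\to c$, the limit is $2\Phi(1/(2\sqrt{6c}))-1$, which agrees with the value in \cite{RR19}. For $K_{m,n}$ with $m,n\to\infty$ and $d/(mn)\to c$, it is $2\Phi(1/(4c))-1$. The degree condition matters. For the star $K_{1,n}$ with $n/d\to a$, Theorem~\ref{thm:window} gives $\sigma=0$ and the limit $\TV(\cN(0,1+a),\cN(0,1))$.

\section{Technical Overview}\label{sec:overview}

\subsection{Information Distances}

For $F\subseteq E$, let $I_F\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:IF}
\Big|\E\sum_{e\in F}\big(W_e\varphi_e(W)-\partial_e\varphi_e(W)\big)\Big|\le\sqrt{I_F}\,\|\varphi(W)\|_2
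\end{equation}
for all $\varphi:\bR^E\to\bR^F$ in $\cC$. For $F=E$ this is the dual description of Fisher information. If $I_E<\infty$, then by the Riesz representation theorem $\mu$ has a weakly differentiable density and $I_E=I(\mu\|\nu)$. Pinsker's inequality and the Gaussian logarithmic Sobolev inequality \cite{Gro75} give
\begin{equation}\label{eq:lsi}
2\,\TV(\mu,\nu)^2\le\KL(\mu\|\nu)\le\tfrac12I_E .
\end{equation}

For $\rho\in[0,1]$, let $T_\rho^Ff(w)$ be the expectation of $f$ after each coordinate $w_e$ with $e\in F$ is replaced by $\rho w_e+\sqrt{1-\rho^2}Z_e$. We write $T_\rho$ when all coordinates are replaced. Let $G-F$ be $G$ with the edges in $F$ deleted.

\begin{lemma}\label{lem:noise}
If $f\in\cC$ and $|f|\le1$, then $|\E f(W)-\E T_\rho^Ff(W)|\le\arccos(\rho)\sqrt{I_F}$. Consequently,
\[
0\le\TV(G,d)-\TV(G-F,d)\le\sqrt{I_F}.
\]
\end{lemma}
\begin{proof}
For $0<\rho<1$, the function $g=T_\rho^Ff$ satisfies $\rho\,\partial_\rho g=\sum_{e\in F}(w_e\partial_e-\partial_e^2)g$ and $|(\partial_eg)_{e\in F}|\le\rho/\sqrt{1-\rho^2}$. By \eqref{eq:IF}, $|\partial_\rho\E g(W)|\le\sqrt{I_F/(1-\rho^2)}$. Integrating proves the first claim. For the second, use data processing for the lower bound and $\rho=0$ for the upper bound.
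\end{proof}

\subsection{Hermite Polynomials}

Define $\He_j(x;v)$ by $\sum_jt^j\He_j(x;v)/j!=e^{tx-t^2v/2}$. For a polynomial $p(\theta)=\sum_\alpha p_\alpha\theta^\alpha$, put
\[
\He[p](z)=\sum_\alpha p_\alpha\prod_e\He_{\alpha_e}(z_e;1),\qquad
\|p\|^2=\sum_\alpha\alpha!\,p_\alpha^2=\E\,\He[p](Z)^2,
\]
and let $p(\partial)$ be the associated differential operator. We use the following standard facts (see \cite{Jan97}). For $f\in\cC$ with $|f|\le1$,
\begin{gather}
\E\,p(\partial)f(Z)=\E\big[\He[p](Z)f(Z)\big],\qquad
\sup|p(\partial)T_\rho f|\le(1-\rho^2)^{-(\deg p)/2}\|p\|,\label{eq:smooth}\\
\He[p]\,\He[q]=\sum_{\ell\ge0}\frac1{\ell!}\He\big[\la\nabla^\ell p,\nabla^\ell q\ra\big],\qquad
\|pq\|\le2^{\deg p+\deg q}\|p\|\,\|q\|.\label{eq:product}
\end{gather}
If $p$ is homogeneous of degree $k$, then $T_\rho\He[p]=\rho^k\He[p]$. If $p(\theta)=\la f,\theta^{\otimes k}\ra$ for a tensor $f$, then $\|p\|^2\le k!|f|^2$, with equality when $f$ is symmetric. A sequence of edges comes from at most two walks, so for sums over walks of length $k$,
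\begin{equation}\label{eq:walknorm}
\Big\|\sum_\omega c_\omega\theta_\omega\Big\|^2\le2\,k!\sum_\omega c_\omega^2 .
\end{equation}
Finally, hypercontractivity states that $\|Y\|_r\le(r-1)^{k/2}\|Y\|_2$ for $r\ge2$ whenever $Y$ is a polynomial of degree at most $k$ in Gaussian variables with values in a Euclidean space.

\subsection{Proof Outline}

Put $\eta=d^{-1/2}$ and $\Delta=d^{-1}X^\top X-I_n$, so that $W_{ij}=\Delta_{ij}/\eta$ and $\E\Delta_{uv}^2\le2/d$ for all $u,v$. The gradient of $g(W)$ in $X_u$ is $\eta\sum_wX_w\partial_{wu}g(W)$. Gaussian integration by parts in $X_u$ therefore gives, for $g\in\cC$ and all vertices $i,u$,
\begin{equation}\label{eq:step}
\E[\Delta_{iu}\,g(W)]=\eta\,\E\Big[\partial_{iu}g(W)+\sum_w\Delta_{iw}\,\partial_{wu}g(W)\Big].
\end{equation}
This identity also holds conditionally on any set of columns other than $X_u$.

Each use of \eqref{eq:step} either closes a walk or extends it by one edge. An extension multiplies the number of walks by about $\|A\|_{\op}$ and the squared weight of each walk by $1/d$. When $\lambda$ is bounded we have $\|A\|_{\op}=O(\sqrt d)$, so a fixed number of steps leaves only closed walks of lengths $3$ and $4$ and a negligible error. The price is that derivatives accumulate on the test function. We remove them by a second integration by parts, whose constant does not depend on the number of edges. This bounds $I_F$.

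In the critical window, the bound on $I_F$ has two uses. It lets us delete all but finitely many vertices of large degree, and it lets us add a little Gaussian noise. After the noise is added, the same expansion determines the likelihood ratio. The lower bounds are then deduced from the upper bound and the limit theorem.

\section{Main TV Upper Bound Argument}\label{sec:upper}

In this section we assume that $\Tr A^4\le\Lambda d^2$ with $\Lambda\ge1$, and that $d\ge d_0(\Lambda)$. Constants may depend on $\Lambda$. We discard isolated vertices, so by \eqref{eq:traces},
\begin{equation}\label{eq:apriori}
n\le\Lambda d^2,\qquad \max_v\deg(v)\le\sqrt\Lambda\,d,\qquad \|A\|_{\op}\le\Lambda^{1/4}\sqrt d .
\end{equation}
We prove the following local form of Theorem~\ref{thm:fisher}.

\begin{proposition}\label{prop:local}
For every $F\subseteq E$,
\[
I_F\le C\sum_{ij\in F}\Big(\frac{(A^2)_{ij}}{d}+\frac{(A^3)_{ij}}{d^2}\Big)+\frac{C}{\sqrt d}\cdot\frac{\Tr A^4}{d^2}.
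\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fisher} and of the upper bound in Theorem~\ref{thm:main}]
Taking $F=E$ gives $I_E\le C\lambda$ by \eqref{eq:traces}, and \eqref{eq:lsi} completes the proof of Theorem~\ref{thm:fisher}. If $G$ has an edge, then $\lambda\ge d^{-2}$. So if $\lambda$ is below a small absolute constant, then $d\ge d_0(1)$ and $\Tr A^4\le d^2$, and \eqref{eq:lsi} gives $\TV(G,d)\le C\sqrt\lambda$. For larger $\lambda$ use $\TV\le1$.
\end{proof}

\subsection{Expanding Along Walks}

The next lemma is proved in Section~\ref{sec:remove}.

\begin{lemma}[Removing derivatives]\label{lem:remove}
Let $1\le k\le4$ and let $\mathcal V$ be a Euclidean space. Let $\Psi$ be a polynomial in $X$ of degree at most $2$ with values in $(\bR^E)^{\otimes k}\otimes\mathcal V$. For every $\varphi:\bR^E\to\mathcal V$ in $\cC$,
\[
\big|\E\la\Psi,\nabla^k\varphi(W)\ra\big|\le C\,\|\Psi\|_2\,\|\varphi(W)\|_2,
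\]
where $C$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Orient each edge $ij\in F$ arbitrarily. Four applications of \eqref{eq:step} give
\[
\E\big[W_{ij}\varphi_{ij}-\partial_{ij}\varphi_{ij}\big]
=\sum_{k=2}^4\eta^{k-1}\E\big[(\hat\partial^k)_{ij}\varphi_{ij}\big]+\eta^3\,\E\sum_w\Delta_{iw}(\hat\partial^4)_{wj}\varphi_{ij},
\]
with all functions evaluated at $W$. After summing over $F$, the right side has the form
\[
\sum_{k=2}^4\E\la\Psi_k,\nabla^k\varphi(W)\ra+\E\la\Psi_*,\nabla^4\varphi(W)\ra .
\]
The tensor $\Psi_k$ has one entry $\eta^{k-1}$ for each $ij\in F$ and each walk of length $k$ from $j$ to $i$. The tensor $\Psi_*$ has one entry $\eta^3\Delta_{iw}$ for each $ij\in F$ and each walk of length $4$ from $j$, where $w$ is the last vertex of the walk. These entries occupy distinct positions, because a walk from $j$ is determined by its sequence of edges. Hence
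\[
|\Psi_k|^2=d^{1-k}\sum_{ij\in F}(A^k)_{ij},\qquad \|\Psi_*\|_2^2\le2d^{-4}\,\one^\top A^5\one .
\]
By \eqref{eq:traces},
\begin{equation}\label{eq:five}
\Tr A^5\le\|A\|_{\op}\Tr A^4,\qquad
\one^\top A^5\one\le\|A\|_{\op}^3|A\one|^2\le\|A\|_{\op}^3\Tr A^4 .
\end{equation}
With \eqref{eq:apriori}, this shows that $|\Psi_4|^2+\|\Psi_*\|_2^2\le Cd^{-5/2}\Tr A^4$. Now apply Lemma~\ref{lem:remove} to each of the four terms.
\end{proof}

\subsection{Dimension-Free Integration by Parts}\label{sec:remove}

Let $\cX=\bR^{d\times n}$ with the Frobenius inner product, and let $D$ be the gradient in $X$. Define the random linear maps
\[
B:\bR^E\to\cX,\quad B\theta=\eta X\hat\theta,\qquad\qquad\Gamma=B^*B .
\]
Then $D[g(W)]=B\nabla g(W)$, so $\Gamma$ is the Malliavin matrix of $W$. We prove the following bound in Section~\ref{sec:spectrum}.

\begin{lemma}\label{lem:spectrum}
For each $r\ge1$ and $d\ge d_0(\Lambda,r)$, we have $\E\|\Gamma\|_{\op}^r+\E\|\Gamma^{-1}\|_{\op}^r\le C(\Lambda,r)$.
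\end{lemma}

For a vector-valued function $Y$ of $X$, put $\|Y\|_{j,r}=\sum_{i\le j}\|D^iY\|_r$. Let $\delta$ be the adjoint of $D$ in Gaussian $L^2$; it maps $\cX\otimes\mathcal V$-valued functions to $\mathcal V$-valued functions. Meyer's inequality \cite[Proposition~1.5.7]{Nua06} states that for $j\ge0$ and $1<r<\infty$,
\begin{equation}\label{eq:meyer}
\|\delta(Y)\|_{j,r}\le C_{j,r}\|Y\|_{j+1,r}.
\end{equation}
The inequality holds for separable Hilbert spaces, so the constant does not depend on the dimensions of $\cX$ and $\mathcal V$.

\begin{proof}[Proof of Lemma~\ref{lem:remove}]
For a linear map $M:\mathcal V_1\to\mathcal V_2$ depending on $X$, let $[M]_j$ be the operator norm of $v\mapsto D^j(Mv)$, viewed as a map from $\mathcal V_1$ to $\cX^{\otimes j}\otimes\mathcal V_2$. Operator norms are unchanged by tensoring with an identity. The Leibniz rule, applied also to $\Gamma\Gamma^{-1}=I$, therefore gives
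\begin{equation}\label{eq:leibniz}
[MM']_j\le\sum_{i=0}^j\binom ji[M]_i[M']_{j-i},\qquad
[\Gamma^{-1}]_j\le[\Gamma^{-1}]_0\sum_{i=1}^j\binom ji[\Gamma]_i[\Gamma^{-1}]_{j-i}\quad(j\ge1).
\end{equation}
We have $[B]_0=[B^*]_0=\|\Gamma\|_{\op}^{1/2}$. For fixed $\theta\in\bR^E$ and $Y\in\cX$, using $(B^*Y)_{ij}=\eta(\la X_i,Y_j\ra+\la X_j,Y_i\ra)$,
\[
|D(B\theta)|^2=|\hat\theta|^2=2|\theta|^2,\qquad
|D(B^*Y)|^2=\frac1d\sum_v\deg(v)|Y_v|^2\le\sqrt\Lambda\,|Y|^2 .
\]
Higher derivatives of $B$ and $B^*$ vanish. Put $U=B\Gamma^{-1}$. By \eqref{eq:leibniz}, for $j\le4$ the norm $[U]_j$ is bounded by a fixed polynomial in $\Lambda$, $\|\Gamma\|_{\op}$ and $\|\Gamma^{-1}\|_{\op}$. By Lemma~\ref{lem:spectrum}, its $L^{32}$ norm is at most $C$. The same bounds hold uniformly when $\Gamma$ is replaced by $\Gamma+tI$ with $t>0$. Letting $t\downarrow0$ shows that the pointwise derivatives of $U$ are its Sobolev derivatives.

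For a function $Y$ with values in $\bR^E\otimes\mathcal V'$, where $\mathcal V'$ is any Euclidean space, define $\mathcal DY=\delta((U\otimes I)Y)$. Since $U^*B=I$, for $\mathcal V'$-valued $\psi\in\cC$ we have
\[
\E\la Y,\nabla\psi(W)\ra=\E\la(U\otimes I)Y,D[\psi(W)]\ra=\E\la\mathcal DY,\psi(W)\ra .
\]
By \eqref{eq:meyer}, the Leibniz rule and H\"older's inequality, $\|\mathcal DY\|_{j,r}\le C\|Y\|_{j+1,2r}$ for $j\le3$ and $2\le r\le16$. Iterating $k$ times gives
\[
\E\la\Psi,\nabla^k\varphi(W)\ra=\E\la\mathcal D^k\Psi,\varphi(W)\ra,\qquad
\|\mathcal D^k\Psi\|_2\le C\|\Psi\|_{k,2^{k+1}}\le C\|\Psi\|_2 .
\]
The last step uses hypercontractivity and the bound $\|D^i\Psi\|_2\le\sqrt2\|\Psi\|_2$, valid for polynomials of degree at most $2$. Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Spectral Bounds on the Malliavin Matrix}\label{sec:spectrum}

\begin{proof}[Proof of Lemma~\ref{lem:spectrum}]
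Write $X_S$ for the matrix of columns indexed by $S$. Let $H=\{v:\deg(v)>d/2\}$. By \eqref{eq:traces}, $|H|\le4\Lambda\le d/2$. Let $s_+$ be the largest singular value among the matrices $\eta X_{N(v)}$, $v\in[n]$. Let $s_-$ be the minimum of $1$ and the least singular values of $\eta X_H$ and of $\eta X_{N(v)}$, $v\notin H$.

Column $v$ of $\hat\theta$ is supported on $N(v)$, so $|B\theta|\le\sqrt2s_+|\theta|$. For a lower bound write $\theta=\theta'+\theta''$, where $\theta''$ is the part on edges inside $H$. The columns outside $H$ give $|B\theta|\ge s_-|\theta'|$. Also
\[
\sqrt2s_-|\theta''|\le|B\theta''|\le|B\theta|+\sqrt2s_+|\theta'| .
\]
Hence $|\theta|\le(2s_-^{-1}+s_+s_-^{-2})|B\theta|$. It remains to bound the moments of $s_+$ and $1/s_-$.

A $d\times k$ standard Gaussian matrix $Y$ satisfies $\bP(\|Y\|_{\op}>\sqrt d+\sqrt k+t)\le2e^{-t^2/2}$ \cite[Corollary~5.35]{Ver10}. By \eqref{eq:apriori} and a union bound, $\bP(s_+>1+\Lambda^{1/4}+t)\le2\Lambda d^2e^{-dt^2/2}$, which bounds the moments of $s_+$.

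Now let $k\le d/2$ and let $t$ be below a small absolute constant. The unit sphere of $\bR^k$ has a $t^{3/2}$-net with at most $(3t^{-3/2})^{d/2}$ points. If $\|Y\|_{\op}\le\sqrt{d/t}$ and the least singular value of $Y$ is at most $t\sqrt d$, then some point $x$ of the net has $|Yx|\le2t\sqrt d$. For fixed $x$ this has probability at most $(2\sqrt e\,t)^d$, by comparing with the volume of the ball. Moreover $\bP(\|Y\|_{\op}>\sqrt{d/t})\le t^{d/4}$. A union bound gives
\[
\bP(s_-\le t)\le(\Lambda d^2+1)(7t^{1/4})^d\le(\Lambda d^2+1)2^{-d}\,t^{d/8}
\]
for all $t$ below an absolute constant. This bounds any fixed moment of $1/s_-$ once $d$ is large.
\end{proof}

\section{Proof of the Limit Theorem}\label{sec:windowproof}

We first treat the case of finitely many vertices of large degree, which we call \emph{hubs}. Fix $m\ge0$ and put $H=[m]$ and $V=[n]\setminus H$. Until Section~\ref{sec:tail}, we assume that $d\to\infty$ and that \eqref{eq:limits} holds for $i\le j\le m$; the vertices need not be ordered by degree. Constants may depend on $m$ and $\sup\lambda$, and \eqref{eq:apriori} gives $\|A\|_{\op}=O(\sqrt d)$ and $\max_v\deg(v)=O(d)$. Put
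\[
\sigma_m^2=\lambda_\infty-\sum_{i\le j\le m}\Big(\eps_{ij}a_{ij}+\frac12a_{ij}^2\Big),\qquad D_*=\max_{v\in V}\deg(v).
\]

\begin{proposition}\label{prop:hubs}
If $D_*\ll d$, then $\TV(G,d)\to\tau(\sigma_m,m)$.
\end{proposition}

\subsection{The Conditional Cumulant Polynomials}\label{sec:cumulants}

Let $E'$ be the set of edges not contained in $H$, and let $W'=(W_e)_{e\in E'}$. For $\theta\in\bR^{E'}$, let $b$ and $c$ be the $H\times V$ and $V\times V$ blocks of $\hat\theta$. For $i<j$ in $H$ and for $i\in H$, define
\[
\xi_{ij}=\frac{\Delta_{ij}}\eta,\quad r_{ij}(\theta)=\eta(bb^\top)_{ij},\qquad
\xi_{ii}=\frac{\Delta_{ii}}{\sqrt2\,\eta},\quad r_{ii}(\theta)=\frac{\eta}{\sqrt2}(bb^\top)_{ii}.
\]
For large $n$ we have $W=(\xi_E,W')$, where $\xi_E=(\xi_{ij})_{\eps_{ij}=1}$. Since $m$ is fixed, $\xi$ converges in total variation to a standard Gaussian vector $\zeta$ \cite{JL15,BDER16}. Define
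\[
\kappa_2=\sum_{i\le j\le m}\xi_{ij}r_{ij}=\frac12\Tr(\Delta_{HH}bb^\top),\qquad
\kappa_k=\frac{\eta^{k-2}}{2k}\Big(\Tr c^k+k\Tr(bc^{k-2}b^\top)\Big)\quad(k\ge3).
\]
For $k\ge3$, the expression in parentheses is the sum of $\theta_\omega$ over closed walks $(v_0,\dots,v_{k-1},v_0)$ with $v_t\in H$ for at most one $t\in\{0,\dots,k-1\}$.

For a homogeneous polynomial of degree $k\ge2$ with symmetric tensor $f$, let $\fl$ be the largest operator norm of $f$ viewed as a matrix with $\ell$ row indices and $k-\ell$ column indices, over $1\le\ell<k$. For a sum of such polynomials, take the maximum over the homogeneous parts.

\begin{lemma}\label{lem:norms}
The polynomials $\kappa_3$, $\kappa_4$ and $r_{ij}$ are orthogonal for $\|\cdot\|$, with $\|r_{ij}\|^2\to a_{ij}$ and $\|\kappa_3+\kappa_4\|^2\to\sigma_m^2$. In particular $\sigma_m^2\ge0$. If $D_*\ll d$, then $\fl\to0$ for each of these polynomials.
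\end{lemma}
\begin{proof}
The polynomials have no monomial in common, and $\|r_{ij}\|^2=(\deg(i,j)+O(1))/d$. Collecting monomials,
\begin{equation}\label{eq:monomials}
\kappa_3=\eta\sum_{C_3}\theta_{e_1}\theta_{e_2}\theta_{e_3},\qquad
\kappa_4=\eta^2\Big(\sum_{C_4}\theta_{e_1}\theta_{e_2}\theta_{e_3}\theta_{e_4}+\frac12\sum_{P_2}\theta_{e_1}^2\theta_{e_2}^2+\frac14\sum_{P_1}\theta_{e_1}^4\Big).
\end{equation}
The sums run over cycles with at most one hub, $2$-paths with center in $V$ and at most one hub, and edges with no hub. Each of these copies contributes to $\|\kappa_3+\kappa_4\|^2$ exactly its weight in $\lambda$. It remains to count the omitted copies.

The omitted triangles number $\sum_{i<j\le m}A_{ij}\deg(i,j)+O(1)$. At most $m^2\|A\|_{\op}^3=O(d^{3/2})$ four-cycles have two adjacent hubs, so the omitted $4$-cycles number $\sum_{i<j\le m}\binom{\deg(i,j)}2+O(d^{3/2})$. The omitted $2$-paths number $\sum_{i\le m}\binom{\deg(i)}2+O(d)$, and the omitted edges number $O(d)$. This gives the limit $\sigma_m^2$.

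For the last claim, the matrix of $r_{ij}$ has at most one nonzero entry in each row, of size at most $\eta$. The symmetric tensor of $\kappa_k$ is an average of permuted copies of the tensor that counts, with weight $\eta^{k-2}/(2k)$, the allowed closed walks having a given edge sequence. The squared operator norm of a nonnegative matrix is at most its largest row sum times its largest column sum. So it suffices to count allowed walks with prescribed edges at prescribed positions.

For $k=3$, one edge leaves $O(D_*)$ walks and two edges leave $O(1)$. Thus $\fl(\kappa_3)^2=O(D_*/d)$. For $k=4$, one edge leaves $O(\|A\|_{\op}^3)$ walks, and three edges or two opposite edges leave $O(1)$. Two consecutive edges leave $O(D_*)$ walks, because the remaining vertex is adjacent to two opposite vertices of the walk, one of which is in $V$. Thus $\fl(\kappa_4)=O(d^{-1/4}+D_*/d)$.
\end{proof}

We next repeat the walk expansion conditionally on $X_H$. A walk is now extended only at an endpoint in $V$.

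\begin{lemma}\label{lem:conditional}
There is a polynomial $\cE(\theta)$, with coefficients depending on $X$ and with terms of degrees $3$, $4$ and $5$ only, such that $\E\|\cE\|^2=O(d^{-1/2})$ and, for all $h\in\cC$,
\[
\E\Big[\sum_{e\in E'}(W_e\partial_e-\partial_e^2)h(W')\,\Big|\,X_H\Big]
=\E\Big[(2\kappa_2+3\kappa_3+4\kappa_4+\cE)(\partial)h(W')\,\Big|\,X_H\Big].
\]
\end{lemma}
\begin{proof}
For polynomials with random coefficients, write $p\equiv q$ if $\E[(p-q)(\partial)h(W')\mid X_H]=0$ for all $h\in\cC$. Put
\[
\alpha_k=\Tr(\Delta_{VV}c^k),\qquad\beta_k=\Tr(\Delta_{HV}c^{k-1}b^\top),\qquad\gamma_k=\Tr(\Delta_{HH}bc^{k-2}b^\top).
\]
Applying \eqref{eq:step} with $u\in V$ gives
\[
\alpha_k\equiv\eta\big(\Tr c^{k+1}+\alpha_{k+1}+\beta_{k+1}\big),\qquad
\beta_k\equiv\eta\big(\Tr(bc^{k-1}b^\top)+\gamma_{k+1}+\beta_{k+1}\big).
\]
Let $\Omega_k=\frac12\eta^{k-2}(\alpha_k+(k+1)\beta_k)$. Then $\Omega_1=\sum_{e\in E'}W_e\theta_e$, and for $k\ge2$,
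\[
\Omega_{k-1}\equiv\Omega_k+\frac{\eta^{k-2}}2\Big(\Tr c^k+k\Tr(bc^{k-2}b^\top)+k\gamma_k\Big).
\]
The last term equals $\sum_{e\in E'}\theta_e^2+2\kappa_2$ for $k=2$, and $k\kappa_k+\frac k2\eta^{k-2}\gamma_k$ for $k\ge3$. Summing over $2\le k\le5$ proves the identity with
\[
\cE=5\kappa_5+\Omega_5+\sum_{k=3}^5\frac k2\eta^{k-2}\gamma_k .
\]
By \eqref{eq:walknorm} and \eqref{eq:five}, $\|\kappa_5\|^2\le Cd^{-3}\Tr A^5$ and $\E\|\Omega_5\|^2\le Cd^{-4}\one^\top A^5\one$ are both $O(d^{-1/2})$. At most $m\|A\|_{\op}^k$ walks of length $k$ have both ends in $H$, so $\E\|\eta^{k-2}\gamma_k\|^2\le Cd^{1-k}\|A\|_{\op}^k=O(d^{1-k/2})$.
\end{proof}

\subsection{Powers of Flat Polynomials}

\begin{lemma}\label{lem:powers}
Let $\kappa$ be a sequence of polynomials with terms of degrees $2$, $3$ and $4$ only. Suppose that $v=\|\kappa\|^2$ is bounded and $\fl(\kappa)\to0$, and put $S=\He[\kappa](Z)$. For each fixed $j$,
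\[
\big\|\He[\kappa^j](Z)-\He_j(S;v)\big\|_2\to0,\qquad \|\kappa^j\|^2=j!\,v^j+o(1),
\]
and each moment of $S$ differs from that of $\cN(0,v)$ by $o(1)$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:product} to $\kappa$ and $\kappa^j$. The term $\ell=0$ is $\He[\kappa^{j+1}]$. For $\ell\ge1$, split every copy of $\kappa$ into homogeneous parts and use the Leibniz rule. This produces a bounded number of terms. Up to a bounded factor, the tensor of each term is obtained from tensors $f_0,f_1,\dots,f_j$ of homogeneous parts of $\kappa$ by contracting $\ell$ indices of $f_0$ with indices of the others.

The terms in which all indices of $f_0$ are contracted with all indices of a single $f_i$ sum to $jv\kappa^{j-1}$. In any other term, $f_0$ shares an index with some $f_i$, and one of these two tensors has an index not shared with the other. Their contraction then has Euclidean norm $O(\fl(\kappa))$. Attaching the remaining tensors one at a time multiplies the norm by a bounded factor, by Cauchy--Schwarz. Hence, in $L^2$,
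\[
S\,\He[\kappa^j](Z)=\He[\kappa^{j+1}](Z)+jv\,\He[\kappa^{j-1}](Z)+o(1).
\]
This is the recurrence of $\He_j(S;v)$, so the first claim follows by induction and hypercontractivity. Taking expectations gives $\E\,\He_j(S;v)\to0$ for all $j\ge1$, which is the claim about moments. Finally, $\|\kappa^j\|^2=\E\,\He_j(S;v)^2+o(1)=j!\,v^j+o(1)$.
\end{proof}

Since the lemma applies to every such sequence, its error terms are uniform over families with common bounds on $\|\kappa\|$ and $\fl(\kappa)$.

\subsection{Identifying the Likelihood Ratio}

\begin{proof}[Proof of Proposition~\ref{prop:hubs}]
Fix $\rho\in(0,1)$, $R>0$ and an integer $J\ge1$. Let $f\in\cC$ with $|f|\le1$. All $o(1)$ terms below are for fixed $\rho,R,J$ and are uniform in $f$.

\paragraph{Step 1: Interpolation.}
Condition on $X_H$ with $|\xi|\le R$. Let $g=T_\rho[f(\xi_E,\cdot)]$, a function on $\bR^{E'}$. Put $\kappa=\kappa_2+\kappa_3+\kappa_4$ and $e_J(x)=\sum_{j\le J}x^j/j!$. For $s\in[0,1]$ define
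\[
p_s=\sum_{k=2}^4(1-s^{k/2})\kappa_k,\qquad
q_s=-\partial_sp_s=\sum_{k=2}^4\frac k2s^{k/2-1}\kappa_k,\qquad
Y_s=\sqrt s\,W'+\sqrt{1-s}\,Z,
\]
and $u(s)=\E[e_J(p_s)(\partial)g(Y_s)\mid X_H]$.

For $h\in\cC$, let $h_s(w)=\E h(\sqrt s\,w+\sqrt{1-s}\,Z)$. Integration by parts in $Z$ and Lemma~\ref{lem:conditional} give, for $0<s<1$,
\[
\partial_s\E[h(Y_s)\mid X_H]=\frac1{2s}\E\Big[\sum_{e\in E'}(W_e\partial_e-\partial_e^2)h_s(W')\,\Big|\,X_H\Big]
=\E[(q_s+\cE_s)(\partial)h(Y_s)\mid X_H],
\]
where $\cE_s(\theta)=\cE(\sqrt s\,\theta)/(2s)$ satisfies $\|\cE_s\|\le\|\cE\|$. Since $\partial_se_J(p_s)=-q_se_{J-1}(p_s)$, we obtain
\[
u'(s)=\E\Big[\Big(\frac{q_sp_s^J}{J!}+\cE_s\,e_J(p_s)\Big)(\partial)g(Y_s)\,\Big|\,X_H\Big].
\]
By Lemmas~\ref{lem:norms} and \ref{lem:powers}, $\|q_s\|\le C_R$ and $\|p_s^J\|\le C_R^J\sqrt{J!}+o(1)$. We apply \eqref{eq:smooth} and \eqref{eq:product} for each realization of $X$ and integrate in $s$. This yields
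\begin{equation}\label{eq:interp}
|u(1)-u(0)|\le\frac{C_{R,\rho}^{J+1}}{\sqrt{J!}}+C_{J,R,\rho}\,\E\big[\|\cE\|\bigm|X_H\big]+o(1).
\end{equation}

\paragraph{Step 2: The endpoints.}
We have $u(1)=\E[T_\rho^{E'}f(W)\mid X_H]$. By Lemma~\ref{lem:noise} and Proposition~\ref{prop:local}, $\E\,T_\rho^{E'}f(W)$ is within $C\arccos\rho$ of $\E f(W)$.

Let $\ell=\He[e_J(\kappa)]$. By \eqref{eq:smooth} and the symmetry of $T_\rho$, we have $u(0)=\E_Z[T_\rho\ell(Z)f(\xi_E,Z)]$. By Lemma~\ref{lem:powers},
\[
\|T_\rho\ell(Z)-\ell(Z)\|_2\le\sum_{j\le J}(1-\rho^{4j})\frac{\|\kappa^j\|}{j!}\le C_R(1-\rho)+o(1),
\]
with $C_R$ independent of $J$. Put $S_0=\He[\kappa_3+\kappa_4](Z)$ and $S_{ij}=\He[r_{ij}](Z)$, and write $\mathbf S=(S_0,(S_{ij}))$. For a vector $\mathbf s=(s_0,(s_{ij}))$, define
\[
\ell_J(\xi,\mathbf s)=\sum_{k\le J}\frac1{k!}\He_k\Big(s_0+\sum_{i\le j}\xi_{ij}s_{ij};\ \sigma_m^2+\sum_{i\le j}a_{ij}\xi_{ij}^2\Big).
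\]
The same two lemmas show that $\|\ell(Z)-\ell_J(\xi,\mathbf S)\|_2=o(1)$, uniformly in $|\xi|\le R$.

Now average over $X_H$ and replace $\xi$ by $\zeta$. The replacement costs $o(1)$, since $\ell_J(\xi,\mathbf S)$ is bounded in $L^2$ on $|\xi|\le R$. Let
\[
L_{J,R}(x,\mathbf s)=\E\big[\one\{|\zeta|\le R\}\,\ell_J(\zeta,\mathbf s)\bigm|\zeta_E=x\big].
\]
Together with \eqref{eq:interp} and $\E\|\cE\|\to0$, we have shown that
\begin{gather*}
\big|\E f(W)-\E[f(\zeta_E,Z)L_{J,R}(\zeta_E,\mathbf S)]\big|\le\mathrm{err}+o(1),\\
\mathrm{err}=C\arccos\rho+\bP(|\zeta|>R)+C_R(1-\rho)+\frac{C_{R,\rho}^{J+1}}{\sqrt{J!}} .
\end{gather*}
The law of $(\zeta_E,Z)$ is $\nu$. Taking the supremum over $f$ therefore gives
\begin{equation}\label{eq:approx}
\Big|2\,\TV(G,d)-\E|L_{J,R}(\zeta_E,\mathbf S)-1|\Big|\le\mathrm{err}+o(1).
\end{equation}

\paragraph{Step 3: Passing to the limit.}
Apply Lemmas~\ref{lem:norms} and \ref{lem:powers} to linear combinations of the coordinates of $\mathbf S$. They show that $\mathbf S$ converges in law, with bounded moments, to $\mathbf S_\infty=(\sigma_mg_0,(\sqrt{a_{ij}}g_{ij}))$. Also $\mathbf S$ is independent of $\zeta$, and $L_{J,R}$ is a fixed polynomial in $\mathbf s$ whose coefficients are bounded functions of $x$. So the expectation in \eqref{eq:approx} converges to $\E|L_{J,R}(\zeta_E,\mathbf S_\infty)-1|$.

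As $J\to\infty$ and then $R\to\infty$, the generating function of the Hermite polynomials shows that $L_{J,R}(\zeta_E,\mathbf S_\infty)$ converges in $L^1$ to
\[
e^{\sigma_mg_0-\sigma_m^2/2}\ \E\Big[\exp\sum_{i\le j\le m}\Big(\sqrt{a_{ij}}\,\zeta_{ij}g_{ij}-\frac12a_{ij}\zeta_{ij}^2\Big)\,\Big|\,\zeta_E,(g_{ij})\Big].
\]
This is the likelihood ratio of the two laws in Definition~\ref{def:limit}, so its $L^1$ distance from $1$ is $2\tau(\sigma_m,m)$. Letting $n\to\infty$, $J\to\infty$, $\rho\to1$ and $R\to\infty$ in \eqref{eq:approx}, in this order, completes the proof.
\end{proof}

\subsection{Reducing to Finitely Many Hubs}\label{sec:tail}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Lemma~\ref{lem:norms} gives $\sigma_m^2\ge0$ for every $m$. Hence the series in the theorem converges and $\sigma_m\downarrow\sigma\ge0$. In Definition~\ref{def:limit}, the pair $ij$ contributes KL divergence at most $\frac12\eps_{ij}a_{ij}+\frac14a_{ij}^2$. By Pinsker's inequality,
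\begin{equation}\label{eq:continuity}
\tau(\sigma'_m,m)\to\tau(\sigma,\infty)\qquad\text{whenever }\sigma'_m\to\sigma .
\end{equation}

Let $w_i=(A^3)_{ii}/d+(A^4)_{ii}/d^2$, so that $\sum_iw_i\le8\lambda$. It suffices to consider a subsequence along which $\TV(G,d)$ has a limit $\tau_*$ and each $w_i$ has a limit $\bar w_i$. Then $t_m=\sum_{i>m}\bar w_i\to0$ as $m\to\infty$. Choose $m_n\to\infty$ so slowly that $m_n\le\sqrt d$ and $\sum_{i\le m_n}|w_i-\bar w_i|\to0$.

Fix $m$, and let $F$ be the set of edges meeting $\{m+1,\dots,m_n\}$. Proposition~\ref{prop:local} gives $I_F\le C\sum_{m<i\le m_n}w_i+o(1)\le Ct_m+o(1)$, with $C$ independent of $m$. Every copy of $C_3$, $C_4$, $P_2$ or $P_1$ through a vertex $i$ is traced by a closed walk from $i$, of length $3$ for $C_3$ and of length $4$ otherwise. Thus, using Lemma~\ref{lem:noise},
\[
|\TV(G,d)-\TV(G-F,d)|\le C\sqrt{t_m}+o(1),\qquad
0\le\lambda(G,d)-\lambda(G-F,d)\le\tfrac32t_m+o(1).
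\]
In $G-F$, every vertex outside $[m]$ has degree at most $\sqrt{\Tr A^4/m_n}=o(d)$, because the degrees of $G$ are ordered. For $i,j\le m$, the deletion changes $\deg(i,j)$ by at most $m_n=o(d)$ and does not change $A_{ij}$. So Proposition~\ref{prop:hubs} applies to $G-F$ along a further subsequence on which $\lambda(G-F,d)$ converges. It gives $|\tau_*-\tau(\sigma'_m,m)|\le C\sqrt{t_m}$ for some $\sigma'_m\ge0$ with $|(\sigma'_m)^2-\sigma_m^2|\le\frac32t_m$. Let $m\to\infty$ and apply \eqref{eq:continuity}.
\end{proof}

\section{Proofs of TV Lower Bounds}\label{sec:lower}

Deleting edges cannot increase the distance. The next lemma lets us pass to a subgraph with a convenient value of $\lambda$.

\begin{lemma}\label{lem:subgraph}
Let $\psi(x)=x+3\sqrt{8x}+(8x)^{3/4}$. If $\lambda(G,d)>x>0$, then $G$ has a subgraph $G'$ with $x<\lambda(G',d)\le\psi(x)+2d^{-2}$.
\end{lemma}
\begin{proof}
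Add the edges of $G$ one at a time, and stop when $\lambda$ first exceeds $x$. By \eqref{eq:traces}, just before the last step the degrees are at most $d\sqrt{8x}$ and the operator norm is at most $(8x)^{1/4}\sqrt d$. So the last edge creates at most $d\sqrt{8x}$ triangles, $(8x)^{3/4}d^{3/2}$ four-cycles and $2d\sqrt{8x}$ two-paths.
\end{proof}

\subsection{The Lower Bound on the Rate}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Suppose first that $0<\lambda\le c_0$, where $c_0$ is a small absolute constant. As in Section~\ref{sec:upper}, $\KL(\mu\|\nu)\le C\lambda$. Take $H=\emptyset$ in Section~\ref{sec:cumulants}, and put $\kappa=\kappa_3+\kappa_4$. By \eqref{eq:monomials}, $\|\kappa\|^2=\lambda$. For $\theta$ near $0$,
\[
\E\,e^{\la\theta,W\ra-|\theta|^2/2}=\det(I-\eta\hat\theta)^{-d/2}e^{-|\theta|^2/2}=1+\kappa(\theta)+O(|\theta|^5).
\]
Comparing coefficients gives $\E\,\He[\kappa](W)=\|\kappa\|^2$. So $Y=\He[\kappa]/\sqrt\lambda$ satisfies $\E_\nu Y=0$, $\E_\nu Y^2=1$ and $\E_\mu Y=\sqrt\lambda$.

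We claim that $\E_\mu Y^4\le C$. Under $\mu$, the variable $Y$ is a polynomial of degree at most $8$ in $X$. Hypercontractivity and the Paley--Zygmund inequality give $\mu(Y^2\ge\frac12\E_\mu Y^2)\ge c_1$ for an absolute constant $c_1>0$. On the other hand, $\mu(Y^2\ge t)\le1/t+C\sqrt{c_0}$. This is less than $c_1$ for $t=2/c_1$ and small $c_0$. Hence $\E_\mu Y^2\le4/c_1$, and the claim follows by hypercontractivity. Also $\E_\nu Y^4\le C$.

Let $L=d\mu/d\nu$, and recall that $\E_\nu(\sqrt L-1)^2\le\KL(\mu\|\nu)$. Splitting at $|Y|=R$ and using Cauchy--Schwarz,
\[
\sqrt\lambda=\E_\nu[Y(L-1)]
\le2R\,\TV(G,d)+\sqrt{\KL(\mu\|\nu)}\,\Big(\frac{2\E_\mu Y^4+2\E_\nu Y^4}{R^2}\Big)^{1/2}
\le2R\,\TV(G,d)+\frac{C\sqrt\lambda}R .
\]
Taking $R=2C$ gives $\TV(G,d)\ge c\sqrt\lambda$.

Now suppose that $\lambda>c_0$. Choose $x>0$ with $\psi(x)\le c_0/2$. If $d^2\ge4/c_0$, Lemma~\ref{lem:subgraph} gives a subgraph with $\lambda\in(x,c_0]$, so $\TV(G,d)\ge c\sqrt x$. For each of the finitely many remaining $d$, a single entry of $W$ has fourth moment $3+6/d$ and so is at a positive distance from $\cN(0,1)$.
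\end{proof}

\subsection{Divergence}

\begin{proof}[Proof of Theorem~\ref{thm:diverge}]
Let $\lambda\to\infty$. By passing to subsequences, we may assume that $d$ is constant or that $d\to\infty$.

If $d$ is constant, then $|E|\to\infty$, so $G$ contains a matching or a star with $k\to\infty$ edges. A matching gives $k$ independent copies of a fixed non-Gaussian law. On a star with center $v$, the average of $W_e^2$ converges in law to $|X_v|^2/d$, which has no atoms, while under $\nu$ it converges to $1$. In both cases the distance tends to $1$.

If $d\to\infty$, fix $x>0$ and take the subgraphs given by Lemma~\ref{lem:subgraph}. After relabeling, every subsequence has a further subsequence on which they satisfy \eqref{eq:limits}, with $\lambda_\infty\ge x$. Along it, Theorem~\ref{thm:window} gives $\liminf\TV(G,d)\ge\tau(\sigma,\infty)\ge1-\mathcal A$, where $\mathcal A$ is the Hellinger affinity of the two laws in Definition~\ref{def:limit}. The affinity factorizes, and Gaussian integration gives
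\[
\mathcal A^{-4}=e^{\sigma^2/2}\prod_{\eps_{ij}=0}\Big(1+\frac{a_{ij}^2}{4(1+a_{ij})}\Big)\prod_{\eps_{ij}=1}\Big(1+\frac{a_{ij}}4\Big)^2
\ge1+\frac{\lambda_\infty}{8(1+\sqrt{2\lambda_\infty})}.
\]
Here we used $a_{ij}\le\sqrt{2\lambda_\infty}$ and the definition of $\sigma^2$. Letting $x\to\infty$ shows that $\TV(G,d)\to1$.

Conversely, suppose that $d\to\infty$ and that $\lambda$ is bounded along a subsequence. Then $\KL(\mu\|\nu)$ is bounded along it by Theorem~\ref{thm:fisher}. The inequality $\TV\le1-\frac12e^{-\KL}$ shows that the distance does not tend to $1$.
\end{proof}

\end{document}
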